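\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{fact*}{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kh}{\widehat{\mathcal{K}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
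\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\dc}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[$\LL$-adic periodicity of Hilbert schemes]{On the $\LL$-adic periodicity of Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Porzio proved that, for a geometrically rational surface $X$, the stable birational type of $\Hilb^n_X$ is eventually periodic in $n$, with period the index of $X$. In characteristic zero this is a congruence modulo $\LL=[\mathbb A^1_k]$ in $K_0(Var/k)$. We prove that the periodicity holds modulo every power of $\LL$. If $X$ has a rational point, we show that the exact order of the congruence is $n/2+O(1)$. The main step is a closed formula for all the classes $[\Hilb^n_X]$ of a del Pezzo surface of degree one, in terms of the theta function of the lattice $E_8$. As corollaries, the motivic zeta function of $X$ is rational modulo every power of $\LL$, and the symmetric powers of $X$ stabilize in the sense of Vakil and Wood when the index is one.
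\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Outline}

Let $X$ be a smooth, projective, geometrically rational surface over a field $k$ of characteristic zero. Its index $\ind(X)$ is the greatest common divisor of the degrees of its closed points. Write $\K=K_0(Var/k)$ and $\LL=[\mathbb A^1_k]$.

We compare the classes $[\Hilb^n_X]\in\K$ as $n$ varies. Modulo $\LL$, this amounts to comparing stable birational types.

\begin{fact*}[Larsen--Lunts \cite{LL}; see {\cite[\S2.1]{NO}}]
Two smooth projective connected $k$-varieties are stably birational if and only if their classes agree in $\K/(\LL)$.
\end{fact*}

Koll\'ar \cite{Ko} determined these types for Severi--Brauer surfaces. Litt \cite{Li} showed that they do not stabilize for surfaces with a non-zero $2$-form. The general result for geometrically rational surfaces is the following, which holds over every field.

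\begin{theorem*}[Porzio \cite{Po}]
For all large $n$, the varieties $\Hilb^n_X$ and $\Hilb^{n+\ind(X)}_X$ are stably birational.
\end{theorem*}

For the parallel problem about $0$-cycles, Colliot-Th\'el\`ene \cite{CT} gave explicit bounds, and Voisin improved them.

\begin{theorem*}[Voisin \cite{Vo}]
On a del Pezzo surface of degree $1$, every effective $0$-cycle is rationally equivalent, up to sign and to multiples of the anticanonical base point, to an effective cycle of degree $15$, $10$, $7$, $6$ or at most $4$.
\end{theorem*}

Beyond the quotient $\K/(\LL)$, relations among the first few symmetric powers of a cubic surface were studied by Galkin--Shinder \cite{GS} and Popov \cite{Pop}.

\subsection{Results}
Our first result replaces $\LL$ by any of its powers in Porzio's theorem.

\begin{theorem}\label{thm:periodic}
Let $X$ be a geometrically rational surface. For every $N\ge1$ there is an $n_0$ such that
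\[
[\Hilb^{n+\ind(X)}_X]\equiv[\Hilb^n_X]\pmod{\LL^N}\qquad\text{for all } n\ge n_0 .
\]
\end{theorem}

The second result gives the optimal exponent up to an additive constant. For $\alpha\in\K$ put $v(\alpha)=\sup\{N:\alpha\in\LL^N\K\}$, and let
\[
\Sigma=\{1,2,3,4,6,7,10,15\}.
\]

\begin{theorem}\label{thm:rate}
Let $X$ be a geometrically rational surface. For $n\ge\ind(X)$ put
\[
v_n=v\big([\Hilb^n_X]-[\Hilb^{n-\ind(X)}_X]\big).
\]
\begin{enumerate}
\item We always have $v_n\le\lceil n/2\rceil$.
\item If $X(k)\neq\varnothing$, or if $X$ is birational to a conic bundle, then $v_n=n/2+O(1)$.
\item If $X(k)\ne\varnothing$ and $X$ is birational to a del Pezzo surface, then $v_n\ge (n-15)/2$. Moreover, $\Hilb^n_X$ is stably birational to $\Hilb^{n-1}_X$ for every positive $n\notin\Sigma$.
\end{enumerate}
\end{theorem}

The last assertion is the stably birational counterpart of Voisin's theorem, in which the set $\Sigma$ already appears. This set has a root-theoretic meaning: the eight fundamental weights of $E_8$ can be labelled $\omega_i$, $i\in\Sigma$, so that $|\omega_i|^2=2i$. We deduce part (3) from a closed formula which explains the coincidence.

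Let $X$ be a del Pezzo surface of degree $1$. The lattice $\EE=K_X^\perp\subset\Pic(X_{\overline k})$, with the negative of the intersection form, is the $E_8$ lattice. Its vectors with $|\lambda|^2=2\nu$ form a finite Galois set, that is, a finite \'etale $k$-scheme $\EE_\nu$. Let $m_i\in\Z[\EE]$ be the sum of the $e^\lambda$ over the Weyl orbit of $\omega_i$. Treat $\LL$ as a variable and put $y_i=\LL^im_i$. By Lemma \ref{lem:theta} there are unique polynomials $\theta_n$ with integer coefficients such that
\begin{equation}\label{eq:deftheta}
\theta_n\big(\LL,(y_i)_{i\in\Sigma}\big)=\LL^n\sum_{|\lambda|^2=2n}e^\lambda .
\end{equation}
They do not depend on $X$ or on $k$. Finally, put $\Kh=\varprojlim\K/(\LL^N)$ and
\[
\Pi_\rho(q)=\prod_{m\ge1}\frac1{(1-\LL^{m-1}q^m)(1-\LL^mq^m)^\rho(1-\LL^{m+1}q^m)} .
\]

\begin{theorem}\label{thm:theta}
Let $X$ be a del Pezzo surface of degree $1$. There are eight classes $\eta=(\eta_i)_{i\in\Sigma}$ in $\K$ such that, in $\Kh[[q]]$,
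\[
\Big(\sum_{\nu\ge0}[\EE_\nu]\LL^\nu q^\nu\Big)\Big(\sum_{n\ge0}[\Hilb^n_X]q^n\Big)=\Pi_9(q)\sum_{n\ge0}\theta_n(\LL,\eta)\,q^n .
\]
\end{theorem}

The class $\eta_i$ is read off from the coefficient of $q^i$. For example, $\eta_1=[X]+\LL[\EE_1]-1-9\LL-\LL^2$. So the classes in $\Kh$ of all the Hilbert schemes are explicit polynomials in $\LL$, the $[\EE_\nu]$, and the eight classes $[\Hilb^i_X]$ with $i\in\Sigma$.

\subsection{Application to the motivic zeta function}
Let $\zeta_X(q)=\sum_n[\Sym^n_X]q^n$ be Kapranov's zeta function. Porzio deduced from her theorem that $\zeta_X$ is rational modulo $\LL$. Vakil and Wood \cite{VW} asked for which varieties $V$ the classes $\LL^{-n\dim V}[\Sym^n_V]$ converge in the completion of $\K[\LL^{-1}]$ for the dimension filtration. They call this property motivic stabilization of symmetric powers.

\begin{corollary}\label{cor:zeta}
Let $X$ be a geometrically rational surface.
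\begin{enumerate}
\item Theorem \ref{thm:periodic} and the lower bounds of Theorem \ref{thm:rate} also hold for $\Sym^n_X$.
\item For every $N$, the series $(1-q^{\ind(X)})\zeta_X(q)$ is a polynomial modulo $\LL^N$.
\item The classes $\LL^{-2n}[\Sym^n_X]$ converge for the dimension filtration along each residue class modulo $\ind(X)$. In particular, motivic stabilization holds if $\ind(X)=1$.
\end{enumerate}
\end{corollary}

Three questions are not settled here. We obtain no rate for del Pezzo surfaces without a rational point, unless they are birational to conic bundles. We do not show that the eight stable birational types left by Theorem \ref{thm:rate}(3) can be distinct. We also do not decide whether $\zeta_X$ is rational over $\K$ itself.

\subsection{Outline}
Section \ref{sec:prelim} recalls a form of duality which turns estimates on codimension into congruences. Section \ref{sec:periodic} proves Theorem \ref{thm:periodic}. There we keep Porzio's incidence correspondence, and her idea of shifting intervals by a blow-up, but we allow singular curves. The resulting comparison with one-dimensional sheaves is close to that of Yuan \cite{Yu}.

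Sections \ref{sec:weights} to \ref{sec:formula} prove Theorem \ref{thm:theta}, using sheaves of rank up to $7$ on a rational elliptic surface. The tools are change of polarization \cite{Yo,Jo}, the blow-up wall-crossing of Nakajima--Yoshioka \cite{NY}, and the relative Fourier--Mukai transform \cite{Br1}. G\"ottsche \cite[\S6]{Go} used such comparisons in rank two over algebraically closed fields. We weight them so that they descend to $k$, and obtain a system of equations whose solutions are determined by eight values. The theta function of $E_8$ turns out to be the universal solution.

Section \ref{sec:surfaces} proves Theorem \ref{thm:rate}, and Section \ref{sec:zeta} proves Corollary \ref{cor:zeta}.

\subsection{Notation}
Surfaces are smooth, projective and geometrically connected. We put $H_X(q)=\sum_n[\Hilb^n_X]q^n$ and $\Lambda=\Z[[\LL]]$. The elements $(\LL)_m=\prod_{i=1}^m(1-\LL^i)$ and $\qb rj=(\LL)_r/\big((\LL)_j(\LL)_{r-j}\big)$, for $0\le j\le r$, lie in $1+\LL\Lambda$. We write $P$ for the virtual Poincar\'e polynomial in a variable $z$, and identify $\LL$ with $P(\LL)=z^2$.

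\section{Preliminaries}\label{sec:prelim}

\subsection{G\"ottsche's formula}
For every surface $X$ we have
\begin{equation}\label{eq:gottsche}
H_X(q)=\prod_{m\ge1}\zeta_X(\LL^{m-1}q^m).
\end{equation}
This is \cite[Thm.\ 1.1]{Go}, whose proof does not need $k=\overline k$ (see \cite[\S9]{Po}). If $X_{\overline k}$ is rational of Picard rank $\rho$, it gives $P(H_X)=\Pi_\rho$. For a closed point $Q$ we have $[\mathrm{Bl}_QX]=[X]+\LL[Q]$, and hence
\begin{equation}\label{eq:blowup}
H_{\mathrm{Bl}_QX}(q)=H_X(q)\prod_{m\ge1}\zeta_Q(\LL^mq^m).
\end{equation}

Let $\G$ be the multiplicative group of the series $1+\sum_{n\ge1}c_nq^n\in\K[[q]]$ with $v(c_n)\ge n/2$.

\begin{lemma}\label{lem:bir}
Theorem \ref{thm:periodic} and the lower bounds of Theorem \ref{thm:rate}, including $v_n\geq1$ for $n\notin\Sigma$, depend only on the birational class of $X$. They are equivalent to the same statements for $\Sym^n_X$.
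\end{lemma}

\begin{proof}
These are statements about the coefficients of $(1-q^{\ind(X)})H_X$, and they are preserved under multiplication by $\G$. By \eqref{eq:gottsche} we have $H_X/\zeta_X\in\G$. If $X'$ is birational to $X$, then $\ind(X')=\ind(X)$, and $H_{X'}/H_X\in\G$ by \eqref{eq:blowup}.
\end{proof}

The subschemes of length $m\geq1$ supported at one point of a surface form a variety of dimension $m-1$ \cite{Bri}. So the subschemes of length $m$ supported on a given curve form a variety of dimension at most $m$. We use this bound freely.

\subsection{Dual classes}
To a variety $V$ of dimension at most $d$ we attach a class $\dc V_d\in\K$. It is additive in $V$, and it equals $\LL^{d-\dim V}[V]$ when $V$ is smooth, proper and connected. Its existence follows from the graded form of Bittner's presentation \cite[\S2.4]{NO}. Indeed, for a smooth centre $Z$ of codimension $c$ with exceptional divisor $E$, we have $[\mathrm{Bl}_ZV]-\LL[E]=[V]-\LL^c[Z]$. This construction is Burke's involution \cite{Bu}, followed by forgetting the grading. It satisfies
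\[
\dc{V\times V'}_{d+d'}=\dc V_d\dc{V'}_{d'},\qquad \dc V_{d+1}=\LL\dc V_d,\qquad \dc{\mathbb A^1}_1=1,\qquad\dc{GL_m}_{m^2}=(\LL)_m .
\]
In particular, removing a subset of dimension at most $d-N$ does not change $\dc V_d$ modulo $\LL^N$.

A stack of finite type with affine stabilizers is stratified by quotients $[U/GL_m]$. Since $GL_m$-torsors are Zariski locally trivial, the rule
\[
\dc{[U/GL_m]}_d=\dc U_{d+m^2}/(\LL)_m\in\Kh
\]
extends the definition to such stacks of dimension at most $d$, and to their constructible subsets (compare \cite{Br2,Bu}). The properties above persist. A morphism which is an equivalence on geometric points preserves the class. If $\mathcal X\to\mathcal Y$ is an affine bundle or a vector bundle stack of relative dimension $e$, then $\dc{\mathcal X}_{d+e}=\dc{\mathcal Y}_d$.

\subsection{The theta polynomials}

\begin{lemma}\label{lem:theta}
Equation \eqref{eq:deftheta} defines a unique integer polynomial $\theta_n$, and the following hold.
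\begin{enumerate}
\item It is homogeneous of weight $n$, where $\LL$ has weight $1$ and $y_i$ has weight $i$.
\item Modulo $\LL$ we have $\theta_n\equiv y_n$ for $n\in\Sigma$, and $\theta_n\equiv0$ for all other $n>0$.
\item For $n\ge15$ it is divisible by $\LL^{\lceil (n-15)/2\rceil}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a dominant weight $\mu=\sum b_i\omega_i$, put $m^\mu=\prod m_i^{b_i}$ and $\ell(\mu)=\sum ib_i$. By \cite[VI, \S3]{Bo}, the $m^\mu$ form a basis of the Weyl invariants of $\Z[\EE]$. Moreover, the orbit sum of a dominant $\lambda$ is $m^\lambda$ plus an integer combination of the $m^\mu$ with $\mu<\lambda$, and such $\mu$ satisfy $|\mu|<|\lambda|$. So the right side of \eqref{eq:deftheta} is an integer combination of the elements
\[
\LL^nm^\mu=\LL^{n-\ell(\mu)}\prod y_i^{b_i},\qquad|\mu|^2\le2n .
\]
All the products $(\omega_i,\omega_j)$ are positive. Hence $\ell(\mu)\le|\mu|^2/2$, with equality only if $\mu$ is zero or fundamental. This proves existence, uniqueness, (1) and (2).

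The inverse Cartan matrix gives $(\omega_i,\omega_{15})=6,10,12,15,18,20,24,30$ for $i\in\Sigma$ in increasing order. Each of these numbers is at least $2i$. Therefore
\[
\ell(\mu)\le\tfrac12(\mu,\omega_{15})\le\tfrac14(|\mu|^2+30)\le\tfrac12(n+15),
\]
which proves (3).
\end{proof}

\section{Periodicity modulo every power of $\LL$}\label{sec:periodic}

Fix $N\ge1$ and put $c=N^2+N$.

\begin{proposition}\label{prop:window}
Let $S$ be a geometrically rational surface. Let $L$ be a tensor product of at least $2N$ very ample line bundles, with $H^1(S,L)=0$. Let $g$ be the arithmetic genus of the curves in $|L|$, and let $l=\dim|L|$. Suppose that $n,n'\in[g+c,\,l-c]$ and that $n-n'=D\cdot L$ for a divisor $D$ on $S$. Then $[\Hilb^n_S]\equiv[\Hilb^{n'}_S]\pmod{\LL^N}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the curves.}
The bundle $L$ is $(N-1)$-very ample. By \cite[Prop.\ 2.1]{KST}, a general $\PP^{N-1}\subset|L|$ then contains only reduced curves of total $\delta$-invariant less than $N$. So there is an open $U\subset|L|$ consisting of such curves, whose complement has codimension at least $N$.

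These curves are geometrically integral. Indeed, suppose $C=C_1+C_2$ with $0<L\cdot C_1\le L^2/2$. The Hodge index theorem gives $C_1^2\le L\cdot C_1/2$. Hence $\delta(C)\ge C_1\cdot C_2\ge L\cdot C_1/2\ge N$, a contradiction.

Let $T\subset\Hilb^n_S\times|L|$ be the variety of pairs $Z\subset C$. It has dimension at most $n+l$. Call a subset of $T$ \emph{small} if it has dimension at most $n+l-N$. The pairs with $C\notin U$ form a small subset.

Let $F$ be a torsion-free sheaf of rank one on $C\in U$ with $H^1(F)\ne0$. Then $F$ embeds in $\omega_C$ with colength $g-1-\chi(F)$. Thus
\begin{equation}\label{eq:BN}
\text{on a given $C$, such sheaves depend on at most $g-1-\chi(F)$ parameters.}
\end{equation}

\textbf{Step 2: the Abel--Jacobi map.}
Let $\mathcal J_n$ be the stack of pairs $(C,I)$, where $C\in U$ and $I$ is torsion-free of rank one on $C$ with $\chi(I)=1-g-n$. Call $I$ \emph{special} if $H^1(I^\vee)\neq0$, or equivalently if $H^0(I\otimes\omega_C)\ne0$.

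Sending $Z\subset C$ to its ideal defines a map $T|_U\to\mathcal J_n$. Over the non-special locus, it is the complement of the zero section in a vector bundle of rank $n+1-g$, with fibre $\Hom(I,\OO_C)$. Together with \eqref{eq:BN}, this shows that $\dim\mathcal J_n\le l+g-1$, and that the special locus has dimension at most $l+g-1-N$.

We check that the special pairs form a small subset of $T$. If the ideal $I$ of $Z$ is special, then $Z$ lies in a divisor of $|\omega_C|=\PP^{g-1}$. Fix this divisor. Let $\widetilde\OO$ be the normalization of $\OO_C$ and $\mathfrak c$ the conductor. There are finitely many possibilities for $I\widetilde\OO$. We have $\mathfrak cI\widetilde\OO\subset I\subset I\widetilde\OO$, and the outer quotient has length $2\delta(C)$. So $I$ depends on at most $\delta(C)^2$ further parameters. On each $C$ the special $Z$ therefore have dimension at most $g-1+N^2\le n-N$, as required. We conclude that
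\[
\dc T_{n+l}\equiv(1-\LL^{n+1-g})\dc{\mathcal J_n}_{l+g-1}\equiv\dc{\mathcal J_n}_{l+g-1}\pmod{\LL^N}.
\]

\textbf{Step 3: the map to the Hilbert scheme.}
Let $W\subset\Hilb^n_S$ be the locus where $H^1(S,\mathcal I_Z\otimes L)\ne0$. Since $H^1(\OO_S)=H^2(\OO_S)=0$, this group equals $H^1(C,I\otimes L)$ for any $C\in|L|$ containing $Z$. Also $\chi(I\otimes L)=l-n$. By \eqref{eq:BN}, the non-special $Z\in W$ on a given $C\in U$ have dimension at most $(g-1-l+n)+(n-g)\le n-N$. So the preimage of $W$ in $T$ is small.

The fibres of $T\to\Hilb^n_S$ have dimension at least $l-n$, whence $\dim W\le2n-N$. Outside $W$, the map is the projectivization of a vector bundle of rank $l-n+1$. Thus $\dc T_{n+l}\equiv[\PP^{l-n}][\Hilb^n_S]$. Multiplying by $1-\LL$, we obtain
\[
[\Hilb^n_S]\equiv(1-\LL)\dc{\mathcal J_n}_{l+g-1}\pmod{\LL^N}.
\]
The same holds for $n'$, and tensoring with $\OO_S(D)$ identifies $\mathcal J_n$ with $\mathcal J_{n'}$.
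\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
By Lemma \ref{lem:bir} and \cite{Is}, we may assume that $X$ is a del Pezzo surface or a conic bundle over a curve of genus zero. Call $e\geq1$ a \emph{period} if $(1-q^e)H_X$ is a polynomial modulo $\LL^N$. The greatest common divisor of two periods is a period. So it suffices to treat the degree $e$ of a closed point $Q$, and to show that $\mu e$ is a period for every large integer $\mu$.

By \eqref{eq:blowup} we may test this on $S=\mathrm{Bl}_QX$. Let $E$ be the exceptional divisor. Let $A$ be ample on $X$, with $A=-K_X$ in the del Pezzo case, and choose $a$ such that $aA-E$ is very ample. By Fujita vanishing, for $\mu$ large Proposition \ref{prop:window} applies to $L=\mu(aA-E)+M$, for every globally generated $M$. We have $E\cdot L=\mu e$. We call $[g+c,l-c]$ the \emph{window} of $L$.

For a conic bundle take $M=bF$, where $F$ is the pullback of a very ample divisor on the base. For $\mu$ large, $g$ is an increasing affine function of $b$, and $l-g=-K_S\cdot L-1$ tends to infinity. So for large $n$ the interval $[n,n+\mu e]$ lies in a window, and $\mu e$ is a period.

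For a del Pezzo surface take $L=mA-\mu E$ with $m$ large, and put $g_m=1+K_X^2\binom m2$. The window is
\[
W_{m,\mu}=\Big[\,g_m-e\tbinom\mu2+c,\ \ g_{m+1}-1-e\tbinom{\mu+1}2-c\,\Big].
\]
Let $n$ be large. If $[n,n+2\mu e]$ lies in no $W_{m,\mu}$, then $n=g_m-e\mu^2/2+O(\mu)$ for some $m$. If it lies in no $W_{m,2\mu}$, then $n=g_{m'}-2e\mu^2+O(\mu)$ for some $m'$. The implied constants depend only on $e$ and $N$. Fix a large $\mu$. Since $g_{m+1}-g_m\to\infty$, the two conditions are incompatible for large $n$. Hence $2\mu e$ is a period, and the sequence $[\Hilb^n_S]$ is eventually periodic modulo $\LL^N$.

For each large $\mu$, this sequence is invariant under the shift by $\mu e$ on the arbitrarily long intervals $W_{m,\mu}$. Since it is eventually periodic, $\mu e$ is a period.
\end{proof}

\section{Sheaves on the rational elliptic surface}\label{sec:weights}

In Sections \ref{sec:weights} to \ref{sec:formula}, $X$ is a del Pezzo surface of degree $1$. Let $Y$ be its blow-up at the base point of $|-K_X|$. Let $\sigma$ be the exceptional curve and $h$ the pullback of $-K_X$. Then $f=h-\sigma=-K_Y$ is the fibre class of an elliptic fibration $\pi:Y\to\PP^1$, with section $\sigma$ and integral geometric fibres. There is an orthogonal decomposition
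\[
\Pic(Y_{\overline k})=\Z h\oplus\Z\sigma\oplus\EE,\qquad h^2=1,\quad\sigma^2=-1 .
\]
The Bertini involution $\iota$ fixes $h$ and $\sigma$, and acts on $\EE$ by $-1$.

\subsection{Types}
For a coherent sheaf $F$ of rank $r$, write $c_1(F)=bh-\epsilon\sigma+\lambda$ with $\lambda\in\EE$, and put $s=-\chi(F,\OO_Y)$. The \emph{type} of $F$ is $\gamma=(r,b,\epsilon,s)\in\Z^4$. Its fibre degree is $\delta=b-\epsilon$. The type forgets $\lambda$, so it is Galois invariant. Riemann--Roch reads
\begin{equation}\label{eq:RR}
-\chi(F,F')=B(\gamma,\gamma')-(\lambda,\lambda'),\qquad B(\gamma,\gamma')=rr'+rs'+r's-r\delta'+bb'-\epsilon\epsilon' .
\end{equation}
We put
\begin{equation}\label{eq:D}
D(\gamma)=B(\gamma,\gamma)=2rs+r^2-rb+b^2+\epsilon(r-\epsilon).
\end{equation}
Tensoring with $\OO_Y(\sigma)$ preserves $\lambda$ and $D$, and changes the type to $(r,b,\epsilon-r,s+r-\epsilon)$.

\subsection{Weights}
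A \emph{family of type $\gamma$} is a constructible substack $\cS$, of finite type over $k$, of the stack of sheaves of type $\gamma$. We describe families by their geometric points. Let $\cS_\nu\subset\cS$ be the part where $|\lambda|^2=2\nu$. Let $\cS^\lambda\subset\cS_{\overline k}$ be the part with a given $\lambda$.

\begin{definition}
Suppose that $\dim\cS_\nu\le D(\gamma)-\nu+j$ for all $\nu$. We set
\[
w_j(\cS)=\Big(\sum_\nu\dc{\cS_\nu}_{D(\gamma)-\nu+j},\ \ \sum_\lambda P\big(\dc{\cS^\lambda}_{D(\gamma)-|\lambda|^2/2+j}\big)e^\lambda\Big)\ \in\ \Kh\times\Z[[z]][\EE].
\]
The \emph{weight} of $\cS$ is $w(\cS)=w_0(\cS)$.
\end{definition}

The first component records classes over $k$. The second forgets the Galois action and remembers $\lambda$. We will show that the two components satisfy the same equations.

Clearly $w_{j+1}=\LL w_j$. If $\Ext^2(F,F)=0$ on $\cS$, then $\dim\cS_\nu\le D(\gamma)-2\nu$ by \eqref{eq:RR}, so $w(\cS)$ is defined.

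\begin{lemma}\label{lem:ext}
Let $\cS',\cS''$ be families of types $\gamma',\gamma''$, with $\Hom(F',F'')=0$ for all $F'\in\cS'$ and $F''\in\cS''$. Let $\cS$ be the family of all extensions $0\to F'\to F\to F''\to0$. If $j'+j''=B(\gamma',\gamma'')$, then
\[
w(\cS)=w_{j'}(\cS')\,w_{j''}(\cS'')
\]
whenever the right side is defined.
\end{lemma}

\begin{proof}
The hypothesis makes the subsheaf $F'\subset F$ unique, so we may replace $\cS$ by the stack of extensions. A general fibre of $\pi$ gives an injection $F''(-f)\to F''$. Hence $\Ext^2(F'',F')=\Hom(F',F''(-f))^\vee=0$.

Over a stratification of $\cS'\times\cS''$, the stack of extensions is the vector bundle stack with fibres $[\Ext^1(F'',F')/\Hom(F'',F')]$. Its relative dimension is therefore $e=B(\gamma'',\gamma')-(\lambda',\lambda'')$. The lemma follows from the identity
\[
D(\gamma'+\gamma'')-\tfrac12|\lambda'+\lambda''|^2=\big(D(\gamma')-\tfrac12|\lambda'|^2+j'\big)+\big(D(\gamma'')-\tfrac12|\lambda''|^2+j''\big)+e.\qedhere
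\]
\end{proof}

\subsection{Rank one}
Define $V_n\in\Kh\times\Z[[z]][\EE]$ by $V_n=0$ for $n<0$ and
\begin{equation}\label{eq:V}
\sum_{n\ge0}V_nq^n=\Big(H_Y(q)\sum_\nu[\EE_\nu]\LL^\nu q^\nu,\ \ \Pi_{10}(q)\sum_n\theta_n(\LL,y)q^n\Big).
\end{equation}

\begin{lemma}\label{lem:rankone}
If $\gamma$ has rank one and $D(\gamma)=2n-1$, then the family of all torsion-free sheaves of type $\gamma$ has weight $V_n/(1-\LL)$.
\end{lemma}

\begin{proof}
Such a sheaf is a line bundle tensored with an ideal sheaf, of colength $n-|\lambda|^2/2$ by \eqref{eq:RR}. Since $Y(k)\ne\varnothing$, there is a Poincar\'e bundle over $k$. So the part with $|\lambda|^2=2\nu$ is $\EE_\nu\times\Hilb^{n-\nu}_Y\times B\mathbb G_m$, of dimension $D(\gamma)-2\nu$. It contributes $\LL^\nu[\EE_\nu][\Hilb^{n-\nu}_Y]/(1-\LL)$ to the first component. The second component is computed in the same way, using $P(H_Y)=\Pi_{10}$.
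\end{proof}

\section{Comparison of the weights}\label{sec:compare}

\subsection{Change of polarization}
Let $\gamma$ have positive rank and let $t\ge0$. The class $h+tf$ is ample for $t>0$, and its slope function is $\mu_t=(b+t\delta)/r$. Let $\M_t(\gamma)$ consist of the torsion-free $\mu_t$-semistable sheaves of type $\gamma$. Define $\M_{t\pm}(\gamma)$ in the same way for the lexicographic slope $(\mu_t,\pm\delta/r)$, excluding $0-$.

Since $\mu_t(F(-f))=\mu_t(F)-1$, the group $\Ext^2$ vanishes between $\mu_t$-semistable sheaves of equal slope. A $\mu_t$-stable sheaf is simple, so its type has $D\ge-1$.

Consider two types $\gamma,\gamma'$ with the same slope $\mu_t$. Put $x=D(\gamma)/r^2$, $x'=D(\gamma')/r'^2$ and $u=\delta'/r'-\delta/r$. Then $b'/r'-b/r=-tu$ and $\epsilon'/r'-\epsilon/r=-(1+t)u$. Substituting in \eqref{eq:RR} gives
\begin{equation}\label{eq:B}
B(\gamma,\gamma')=\frac{rr'}2\big(x+x'+(1+2t)u^2-u\big).
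\end{equation}

A \emph{decomposition} of $\gamma$ at $t\pm$ is a sequence of types $\gamma_1,\dots,\gamma_l$ with sum $\gamma$, with equal slopes $\mu_t$, with $\pm\delta_i/r_i$ strictly decreasing, and with all $\M_{t\pm}(\gamma_i)$ non-empty. These are the Harder--Narasimhan types at $t\pm$ of the members of $\M_t(\gamma)$. We call $t$ a \emph{wall} if there is a decomposition with $l\ge2$. We write $x_i=D(\gamma_i)/r_i^2$ and $u_{ij}=\delta_j/r_j-\delta_i/r_i$.

\begin{proposition}\label{prop:walls}
A type $\gamma$ has finitely many walls and decompositions. The stacks $\M_t(\gamma)$ are families. They are constant between walls, with one-sided limits $\M_{t\pm}(\gamma)$. The weights $a_t(\gamma)$ and $a_{t\pm}(\gamma)$ of these families satisfy
\begin{equation}\label{eq:HN}
a_t(\gamma)=\sum_{(\gamma_1,\dots,\gamma_l)}\LL^{\sum_{i<j}B(\gamma_i,\gamma_j)}\prod_ia_{t\pm}(\gamma_i),
\end{equation}
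where the sum runs over the decompositions at $t\pm$, and $B(\gamma_i,\gamma_j)\ge0$ for $i<j$.
\end{proposition}

\begin{proof}
The classes $h$ and $f$ are nef. So for the subsheaves of a fixed torsion-free $F$, the pairs $(b/r,\delta/r)$ lie in a lattice and are bounded above in both coordinates. Hence $F$ is semistable at $t\pm$ if and only if it is $\mu_{t\pm\varepsilon}$-semistable for all small $\varepsilon>0$. The $t$ for which $F$ is semistable thus form a closed interval, whose endpoints are walls or $0$.

Bogomolov's inequality says that a sheaf which is semistable for an ample class has $|\lambda|^2\le D+r^2$. For a decomposition, \eqref{eq:B} gives
\[
\frac{D(\gamma)+r^2}r=\sum_i\frac{D(\gamma_i)+r_i^2}{r_i}+\frac{1+2t}r\sum_{i<j}r_ir_ju_{ij}^2 .
\]
All terms on the right are non-negative, and $|u_{ij}|\ge1/r^2$. For $l\ge2$ this bounds $t$, the $u_{ij}$ and the $D(\gamma_i)$, which proves the finiteness assertion. Boundedness for ample classes is \cite[Thm.\ 3.3.7]{HL}. For $t=0$ it then follows from the finiteness of the decompositions at $0+$.

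Take $F_i\in\M_{t\pm}(\gamma_i)$. For $i<j$, both $\Hom(F_i,F_j)$ and $\Ext^2(F_i,F_j)$ vanish, so $B(\gamma_i,\gamma_j)\ge(\lambda_i,\lambda_j)$. Replacing $F_j$ by $\iota^*F_j$ changes the sign of the right side. Hence $B(\gamma_i,\gamma_j)\ge0$. Now \eqref{eq:HN} follows by applying Lemma \ref{lem:ext} to the Harder--Narasimhan strata.
\end{proof}

Write $\M_\infty(\gamma)$ and $a_\infty(\gamma)$ for the values at $t\gg0$. Suppose that $\gcd(r,\delta)=1$. By the first paragraph of the proof, $\M_\infty(\gamma)$ then consists of the torsion-free sheaves of type $\gamma$ which are stable on the generic fibre of $\pi$.

Call a type of positive rank \emph{good} if $0\le b\le r$, $0\le\epsilon\le r$ and $s\ge0$.

\begin{lemma}\label{lem:positive}
If $\gamma$ is good, then every term of \eqref{eq:HN} with $l\ge2$ has a positive exponent of $\LL$.
\end{lemma}

\begin{proof}
Put $\beta=b/r$ and $\kappa=\epsilon/r$. By \eqref{eq:D},
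\begin{equation}\label{eq:x}
x\ge1-\beta(1-\beta)+\kappa(1-\kappa)\ge\tfrac34 .
\end{equation}
Let $\gamma'$ be the type of a $\mu_t$-stable sheaf with $\mu_t(\gamma')=\mu_t(\gamma)$. We claim that $B(\gamma,\gamma')$ and $B(\gamma',\gamma)$ are non-negative. By \eqref{eq:B}, this means that
\begin{equation}\label{eq:claim}
x+x'+(1+2t)u^2-|u|\ge0 .
\end{equation}
If $r'\ge2$, then $x'\ge-\frac14$ and $u^2-|u|\ge-\frac14$, so \eqref{eq:claim} follows from \eqref{eq:x}.

If $r'=1$, then $x'\ge-1$. Put $p=b'-\beta=-tu$ and $p'=\epsilon'-\kappa=-(1+t)u$. Then $|u|=|p'|-|p|$ and $(1+2t)u^2=p'^2-p^2$. By \eqref{eq:x}, the left side of \eqref{eq:claim} is at least $\psi(p')-\psi(p)$, where
\[
\psi(p)=p^2-|p|+\{p\}(1-\{p\})
\]
and $\{p\}$ is the fractional part. The function $\psi$ is even. On $[0,\infty)$ it is the piecewise linear interpolation of the values $m(m-1)$ at the integers, so it is non-decreasing there. Since $|p'|\ge|p|$, the claim follows.

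Suppose now that $l\ge2$ and that $B(\gamma_i,\gamma_j)=0$ for all $i<j$. Then $D(\gamma_1)=B(\gamma_1,\gamma)$ and $D(\gamma_l)=B(\gamma,\gamma_l)$. The claim, applied to Jordan--H\"older factors, gives $x_1,x_l\ge0$. By \eqref{eq:B},
\[
x_i+x_j\le u_{ij}-u_{ij}^2\le\tfrac14\qquad(i<j).
\]
Hence every $x_i$ is at most $\frac14$, and $0\le u_{1l}\le1$. Since the $\delta_i/r_i$ are monotone, every $u_{ij}$ is at most $1$. Also $B(\gamma_j,\gamma_i)=r_ir_ju_{ij}$ for $i<j$. Therefore
\[
D(\gamma)=\sum_ir_i^2x_i+\sum_{i<j}r_ir_ju_{ij}\le\frac{r^2}2,
\]
which contradicts \eqref{eq:x}.
\end{proof}

\subsection{Contraction of the section}
Fix $r\ge1$ and $b$. We next show that $a_0$ depends on $\epsilon$ in a simple way. The intermediate families in the proof are those of Nakajima--Yoshioka \cite{NY}.

\begin{proposition}\label{prop:blowdown}
There are elements $\xi(s)$, zero for $s\ll0$, such that for $0\le\epsilon\le r$
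\[
a_0(r,b,\epsilon,s)\in\qb r\epsilon\xi(s)+\LL\sum_{s'<s}\Lambda\,\xi(s').
\]
\end{proposition}

\begin{proof}
The sheaf $C_m=\OO_\sigma(m)$ is exceptional, of type $c_m=(0,0,-1,-m)$. We have $C_m(-f)\cong C_m(\sigma)\cong C_{m-1}$, and
\[
B(c_m,\gamma)=\epsilon-rm,\qquad B(\gamma,c_m)=\epsilon-r(m+1).
\]
Consider the sheaves $F$ of type $\gamma$ whose torsion is supported on $\sigma$ and whose torsion-free quotient is $\mu_0$-semistable. As $h\cdot\sigma=0$, these two conditions depend only on $F|_{Y\setminus\sigma}$. Among such sheaves define
\begin{align*}
\mathcal P_m(\gamma)&=\{F:\ \Hom(C_m,F)=\Hom(F,C_{m-1})=0\},\\
\mathcal U_m(\gamma)&=\{F:\ \Hom(C_{m+1},F)=\Hom(F,C_{m-1})=0\}.
\end{align*}
The two vanishings which define $\mathcal P_m$ imply $\chi(C_m,F)\le0$, by Serre duality. So $\mathcal P_m(\gamma)$ is empty unless $\epsilon\ge rm$.

\textbf{Step 1: two filtrations.}
Suppose that $\Hom(C_{m+1},F)=0$. The image of the evaluation map $\Hom(C_m,F)\otimes C_m\to F$ is a quotient of a sum of copies of $C_m$, and it receives no map from $C_{m+1}$. It is therefore a sum of copies of $C_m$, and the evaluation map is injective. Its cokernel $F'$ has $\Hom(C_m,F')=0$, because $\Ext^1(C_m,C_m)=0$. Dually, if $\Hom(F,C_{m-1})=0$, then $F\to\Hom(F,C_m)^\vee\otimes C_m$ is surjective, and its kernel has no map to $C_m$.

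It follows that $\mathcal U_m$ consists exactly of the extensions $0\to C_m^i\to F\to F'\to0$ with $F'\in\mathcal P_m$. It also consists exactly of the extensions $0\to F''\to F\to C_m^j\to0$ with $F''\in\mathcal P_{m+1}$.

\textbf{Step 2: the weights are defined.}
Let $F\in\mathcal U_m(\gamma)$. Iterating the first construction filters its torsion by sheaves $C_l^{i_l}$ with $l\le m$. The torsion-free quotient has type $(r,b,\epsilon+\sum i_l,s+\sum li_l)$. This type has $D\ge-r^2$, by the proof of Proposition \ref{prop:walls}. By \eqref{eq:D}, only finitely many sequences $(i_l)$ can occur, and only the zero sequence occurs if $m\ll0$.

So $\mathcal U_m(\gamma)$ and $\mathcal P_m(\gamma)$ are families. Since $\M_0(\gamma)$ is bounded, $\mathcal P_m(\gamma)=\M_0(\gamma)$ for $m\ll0$. The same inequality shows that $\mathcal P_0(\gamma)$ is empty for $s\ll0$, uniformly in $\epsilon$.

Let $F\in\mathcal P_m(\gamma)$, and let $T$ be the image of a map $F\to F(-f)$. By semistability $T$ is supported on $\sigma$. It satisfies $\Hom(C_m,T)=\Hom(T,C_{m-1})=0$, so $\chi(C_m,T)\le0$. But $\chi(C_m,T)$ is the multiplicity of $T$ along $\sigma$. Thus $T$ has finite length, and then $\Hom(C_m,T)=0$ forces $T=0$. Hence $\Ext^2(F,F)=0$, and $p_m(\epsilon,s)=w(\mathcal P_m(r,b,\epsilon,s))$ is defined.

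\textbf{Step 3: the recursion.}
Let $e=\epsilon-rm\ge0$. The family $\{C_m^i\}$ has weight $1/(\LL)_i$. Computing $w(\mathcal U_m(\gamma))$ in two ways by Lemma \ref{lem:ext}, we get
\[
\sum_{i\ge0}\frac{\LL^{i(e+i)}}{(\LL)_i}\,p_m(\epsilon+i,s+im)=\sum_{j\ge0}\frac{\LL^{j(e+j-r)}}{(\LL)_j}\,p_{m+1}(\epsilon+j,s+jm).
\]
Both sums are finite. The terms with $e+j<r$ come from empty families and are omitted. This unitriangular system has the unique solution
\begin{equation}\label{eq:rec}
p_m(\epsilon,s)=\sum_{j=0}^r\qb rj\LL^{j(e+j-r)}\,p_{m+1}(\epsilon+j,s+jm).
\end{equation}
To check this, substitute and use the identity $\sum_{i+j=n}\LL^{i(r-j)}\qb rj/(\LL)_i=1/(\LL)_n$. The identity itself comes from stratifying $[\Hom(k^n,k^r)/GL_n]$ by the rank $j$.

Put $\xi(s)=p_0(0,s)$. Tensoring with $\OO_Y(\sigma)$ identifies $\mathcal P_1$ with $\mathcal P_0$. So for $m=0$, equation \eqref{eq:rec} becomes
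\[
p_0(\epsilon,s)=\sum_j\qb rj\LL^{j\epsilon'}p_0(\epsilon',s-\epsilon'),\qquad\epsilon'=\epsilon+j-r\ge0 .
\]
By induction on $s$, every $p_0(\epsilon,s)$ lies in $\sum_{s'\le s}\Lambda\xi(s')$. If $0\le\epsilon\le r$, the term with $\epsilon'=0$ is $\qb r\epsilon\xi(s)$, and all other terms have $j\epsilon'>0$. So the proposition holds with $p_0$ in place of $a_0$.

For $m<0$ and $\epsilon\ge0$, each term of \eqref{eq:rec} with $j\ge1$ has a positive exponent of $\LL$ and a smaller value of $s$. By descending induction, both conclusions therefore hold for $p_m$ for all $m\le0$. It remains to take $m\ll0$.
\end{proof}

\subsection{The Fourier--Mukai transform}
Let $\mathcal I_\Delta$ be the ideal of the diagonal in $Y\times_{\PP^1}Y$, and put
\[
\Phi(F)=R\,\mathrm{pr}_{2*}\big(\mathrm{pr}_1^*(F(\sigma))\otimes^{L}\mathcal I_\Delta\big)(\sigma).
\]
This functor is defined over $k$. We use the following standard facts (\cite[\S\S5--6]{Br1}, \cite[Ch.\ 6]{BBH}).
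\begin{itemize}
\item $\Phi$ is an autoequivalence of $D^b(Y)$, linear over $\PP^1$. Up to a twist by a line bundle from $\PP^1$, we have $\Phi^2\cong\iota^*[-1]$.
\item The transform of a sheaf has cohomology in degrees $0$ and $1$. Let $W_i$ be the category of sheaves whose transform lies in degree $i$. Then $(W_0,W_1)$ is a torsion pair, and $W_0$ contains the sheaves of finite length. The functors $\Phi:W_0\to W_1$ and $\Phi[1]:W_1\to W_0$ are equivalences, compatible with flat families.
\item On the generic fibre, stable bundles of positive degree lie in $W_0$, those of negative degree lie in $W_1$, and their transforms are stable.
\end{itemize}
In $K$-theory we have $[\Phi F]=[(\pi^*R\pi_*(F(\sigma)))(\sigma)]-[F(2\sigma)]$. So $\Phi$ acts on types, preserves $D$, and sends $\lambda$ to $-\lambda$ and $(r,\delta)$ to $(\delta,-r)$.

Call a sheaf \emph{vertical} if it is supported on finitely many fibres. A vertical sheaf has $c_1=mf$ for some $m\ge0$. If $\chi$ is its Euler characteristic, its type is $(0,m,m,-\chi)$. The functor $\Phi$ sends $(m,\chi)$ to $(\chi,-m)$. Hence a non-zero vertical sheaf in $W_1$ is pure of dimension one and has $\chi\le0$.

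\begin{lemma}\label{lem:vertical}
A family of pure one-dimensional vertical sheaves with $c_1=mf$ has dimension at most $m$.
\end{lemma}

\begin{proof}
We use induction on $m$. After twisting by a multiple of $\sigma$, we may assume that $0\le\chi<m$. Stratify the family by the types in the sequence $0\to S_0\to S\to S_1\to0$ with $S_i\in W_i$.

Suppose that both $S_i$ are non-zero. They are pure, and $\chi(S_1,S_0)=0$. As in the proof of Lemma \ref{lem:ext}, the extensions have relative dimension zero, so induction applies.

If $S\in W_0$, then $\Phi S$ is pure with $c_1=\chi f$, and induction applies again. If $S\in W_1$, then $\chi=0$, and $\Phi S[1]$ has finite length $m$. The stack of sheaves of length $m$ has dimension $m$, because the Quot scheme of quotients of $\OO_Y^m$ of length $m$ has dimension $m^2+m$ \cite{EL}.
\end{proof}

\begin{proposition}\label{prop:FM}
If $r\ge1$ and $\gcd(r,\delta)=1$, then $a_\infty(\gamma)=V_n/(1-\LL)$, where $D(\gamma)=2n-1$.
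\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=1$ is Lemma \ref{lem:rankone}. For $r>1$, twist so that $0<\delta<r$. Then $\Phi\gamma$ has smaller positive rank, so it suffices to prove that $a_\infty(\gamma)=a_\infty(\Phi\gamma)$.

Let $\mathcal U(\gamma)$ consist of the sheaves of type $\gamma$ which restrict to a stable bundle on the generic fibre and whose torsion lies in $W_1$. Put $\mathcal N(\gamma)=\mathcal U(\gamma)\cap W_0$.

We first show that $\Phi$ identifies $\mathcal N(\gamma)$ with $\M_\infty(\Phi\gamma)$. A generically stable $F\in W_0$ lies in $\mathcal N$ if and only if it receives no map from a vertical sheaf in $W_0$. Equivalently, $\Phi F$ receives no map from a vertical sheaf in $W_1$. Since $\Phi F\in W_1$, this says that $\Phi F$ is torsion-free. Conversely, a member of $\M_\infty(\Phi\gamma)$ lies in $W_1$, because its $W_0$-part vanishes on the generic fibre. The sign change of $\lambda$ is undone by $\iota^*$. Thus $w(\mathcal N(\gamma))=a_\infty(\Phi\gamma)$.

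For $\tau=(0,m,m,-\chi)$, let $\mathcal V(\tau)$ consist of the vertical sheaves of type $\tau$ in $W_1$. They are pure and all their subsheaves have non-positive Euler characteristic. So $\mathcal V(\tau)$ is a family \cite[Thm.\ 3.3.7]{HL}. If it is non-empty, then
\[
j(\tau):=B(\tau,\gamma-\tau)=B(\gamma-\tau,\tau)=m\delta-r\chi\ge m .
\]
Since $D(\tau)=0$, Lemma \ref{lem:vertical} shows that $w_{j(\tau)}(\mathcal V(\tau))$ is defined.

By the torsion filtration, $\mathcal U$ consists exactly of the extensions $0\to S\to F\to F'\to0$ with $S\in\mathcal V$ and $F'\in\M_\infty$. By the torsion pair $(W_0,W_1)$, it also consists exactly of the extensions $0\to F''\to F\to S\to0$ with $F''\in\mathcal N$ and $S\in\mathcal V$. Lemma \ref{lem:ext} gives
\[
\sum_\tau w_{j(\tau)}(\mathcal V(\tau))\,\big(a_\infty(\gamma-\tau)-w(\mathcal N(\gamma-\tau))\big)=0 .
\]
We have $D(\gamma-\tau)=D(\gamma)-2j(\tau)$, and both $\M_\infty$ and $\mathcal N$ are empty when $D<-1$. So the sum is finite. The term $\tau=0$ has coefficient $1$, and the other terms have smaller $D$. Induction on $D$ gives $a_\infty(\gamma)=w(\mathcal N(\gamma))$.
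\end{proof}

\section{The theta formula}\label{sec:formula}

Let $A\subset\Kh\times\Z[[z]][\EE]$ be the $\Lambda$-subalgebra generated by the elements $V_n$.

\begin{lemma}\label{lem:inA}
All the weights $a_t(\gamma)$ and $a_{t\pm}(\gamma)$, and all the elements $\xi(s)$, lie in $A$.
\end{lemma}

\begin{proof}
We use induction on the rank $r$. By \eqref{eq:HN} and the induction hypothesis, the weights of a type of rank $r$ for the various values of $t$ and $t\pm$ differ by elements of $A$.

Given $b$, choose $\epsilon\in[0,r]$ with $b-\epsilon$ prime to $r$. By Proposition \ref{prop:FM}, $a_0(r,b,\epsilon,s)\in A$ for all $s$. As $\qb r\epsilon$ is a unit of $\Lambda$, Proposition \ref{prop:blowdown} and induction on $s$ give $\xi(s)\in A$. The same proposition then gives $a_0(r,b,\epsilon,s)\in A$ for all $\epsilon\in[0,r]$. The other values of $\epsilon$ are reached by twisting with $\OO_Y(\sigma)$.
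\end{proof}

\begin{proposition}\label{prop:links}
For every positive $n\notin\Sigma$ there is an $n'$ with $0<n'<n$ and $V_n\equiv V_{n'}\pmod{\LL A}$.
\end{proposition}

\begin{proof}
Let $\gamma=(r,b,\epsilon,s)$ be good, with $\gcd(r,b-\epsilon)=1$. Put
\[
n=\tfrac12\big(D(\gamma)+1\big)=rs+\tfrac12\big(1+r^2-rb+b^2+\epsilon(r-\epsilon)\big).
\]
Apply Proposition \ref{prop:FM}, Lemma \ref{lem:positive} and Proposition \ref{prop:blowdown} in turn, together with Lemma \ref{lem:inA}. We find
\[
V_n\equiv a_\infty(\gamma)\equiv a_0(\gamma)\equiv\xi(s)\pmod{\LL A}.
\]
The last term does not depend on $\epsilon$. The following table lists some values of $n$ for $s=0$.
\[
\begin{array}{c|l|l}
(r,b)&\epsilon&n\\\hline
(3,1)&0,\,2&4,\,5\\
(4,1)&0,\,2&7,\,9\\
(5,2)&0,\,1,\,3&10,\,12,\,13\\
(5,1)&0,\,2&11,\,14
\end{array}
\qquad\qquad
\begin{array}{c|l|l}
(r,b)&\epsilon&n\\\hline
(5,0)&1,\,2&15,\,16\\
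(7,3)&0,\,1,\,2,\,4&19,\,22,\,24,\,25\\
(7,2)&0,\,1,\,3&20,\,23,\,26\\
(7,1)&0,\,2,\,3&22,\,27,\,28
\end{array}
\]
The $V_n$ in one row are congruent, and they remain so when all indices are increased by $rs$, for $s\ge0$. So the proposition holds for every entry which is not the first in its row, and for its translates.

Rank $3$ covers $5,8,11,14,17,20$. Rank $4$ covers $9,13,21$. Rank $5$ covers $12,16,18,19$. Rank $7$ covers $22,\dots,28$, and therefore every $n\ge22$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
Write $V_n=(V_n',V_n'')$. By \eqref{eq:V}, the second components of the elements of $A$ lie in the polynomial ring $R=\Lambda[y_i:i\in\Sigma]$. For $i\in\Sigma$, Lemma \ref{lem:theta} shows that $V_i''$ is $y_i$ plus an integer polynomial in $\LL$ and the $y_j$ with $j<i$. So there are classes $\eta_i\in\K$ such that the $\Lambda$-algebra homomorphism
\[
\phi:R\to\Kh,\qquad y_i\mapsto\eta_i,
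\]
sends $V_i''$ to $V_i'$ for all $i\in\Sigma$.

Let $A_0\subset A$ be the $\Lambda$-subalgebra generated by the $V_i$ with $i\in\Sigma$. Proposition \ref{prop:links} gives $A=A_0+\LL A$. Hence $A=A_0+\LL^NA$ for every $N$. The $\Lambda$-linear map
\[
A\to\Kh,\qquad(a',a'')\mapsto a'-\phi(a''),
\]
vanishes on $A_0$. Its image therefore lies in $\bigcap_N\LL^N\Kh=0$. So $V_n'=\phi(V_n'')$ for all $n$, that is,
\[
H_Y(q)\sum_\nu[\EE_\nu]\LL^\nu q^\nu=\Pi_{10}(q)\sum_n\theta_n(\LL,\eta)q^n .
\]
The theorem follows on multiplying by $\prod_m(1-\LL^mq^m)$ and using \eqref{eq:blowup}.
\end{proof}

\section{Geometrically rational surfaces}\label{sec:surfaces}

We now prove Theorem \ref{thm:rate}. By \cite{Is} and Lemma \ref{lem:bir}, the lower bounds reduce to del Pezzo surfaces and conic bundles. The existence of a rational point is a birational invariant, by the Lang--Nishimura lemma.

\subsection{The upper bound}
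The series $(1-q^{\ind(X)})P(H_X)=(1-q^{\ind(X)})\Pi_\rho$ is the product of $1/\big((1-\LL q)(1-\LL q^2)\big)$ with a series which has non-negative coefficients and constant term $1$. So the monomial $\LL^{\lceil n/2\rceil}$ occurs in its coefficient of $q^n$. This proves Theorem \ref{thm:rate}(1).

\subsection{Del Pezzo surfaces}

\begin{proof}[Proof of Theorem \ref{thm:rate}(3)]
First let $X$ have degree $1$. The series $(1-q)\Pi_9$ and $\sum[\EE_\nu]\LL^\nu q^\nu$ lie in $\G$. By Theorem \ref{thm:theta}, the series $(1-q)H_X$ is the product of $\sum\theta_n(\LL,\eta)q^n$ with an element of $\G$, modulo every power of $\LL$. Lemma \ref{lem:theta} gives $v_n\ge(n-15)/2$, and $v_n\ge1$ for $n\notin\Sigma$. By the theorem of Larsen and Lunts, the latter inequality is the asserted stable birationality.

Now let $X$ have degree $d$ and a rational point. Put $k'=k((t))$. By Hensel's lemma, $X(k')$ is Zariski dense; this device is also used in \cite{CT}. Blowing up $d-1$ general $k'$-points gives a del Pezzo surface of degree $1$. By Lemma \ref{lem:bir}, the required congruences hold in $K_0(Var/k')$. Nicaise and Shinder \cite[\S3]{NS} construct a ring homomorphism $K_0(Var/k')\to\K$ which sends $[V_{k'}]$ to $[V]$ for every $k$-variety $V$. Applying it gives the congruences in $\K$.
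\end{proof}

\subsection{Conic bundles}
Let $X\to C$ be a conic bundle over a curve of genus zero. Choose a dense open $U\ne C$ over which it is smooth, and let $C_0=C\setminus U$. Then $X_U$ is the Severi--Brauer scheme of a quaternion Azumaya algebra on $U$. Extend this algebra to an order $\mathcal A$ on $C$. Let $M_n$ be the variety of left ideals $I\subset\mathcal A$ such that $\mathcal A/I$ has length $2n$ and is supported in $U$.

By Tsen's theorem, over $\overline k$ we have $\mathcal A\subset\mathcal End(V_0)$ for some rank two bundle $V_0$ on $\PP^1$, with equality on $U$. By Morita equivalence, $(M_n)_{\overline k}$ parametrizes the subsheaves $V\subset V_0^\vee$ of colength $n$ with quotient supported in $U$. So $M_n$ has dimension $2n$, and it maps to $\Sym^n_U$ with fibres of dimension $n$.

\begin{lemma}\label{lem:euler}
The series $H_X$ and $\sum_n\dc{M_n}_{2n}q^n$ differ by a factor in $\G$.
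\end{lemma}

\begin{proof}
The subschemes of length $n$ supported over $C_0$ have dimension at most $n$. So they contribute to $H_X$ a factor in $\G$, and we may replace $X$ by $X_U$.

Let $F_n$ be either $\Hilb^n_{X_U}$ or $M_n$. In both cases $F_n\to\Sym^n_U$ has fibres of dimension at most $n$, and its points split uniquely according to their support. In both cases the part over the reduced divisors is the variety $R_n$ of reduced divisors of degree $n$ together with a lift to $X$. It suffices to compare $F_n$ with $R_n$.

Let $T_m\subset F_m$ be the part over the divisors without simple points. Then $\dim T_m\le3m/2$. Inside $T_m\times R_j$, let $R'_j$ be the locus where the support of the second divisor is contained in that of the first. Let $R''_j$ be the locus where the supports are disjoint. Then $F_n$ is stratified by the varieties $R''_{n-m}$, for varying $m$. Also $T_m\times R_j$ is stratified by the varieties $R'_i\times_{T_m}R''_{j-i}$.

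We solve the second relation recursively for $R''_j$ and substitute in the first. This gives
\[
\sum_n\dc{F_n}_{2n}q^n=\Big(\sum_n\dc{R_n}_{2n}q^n\Big)\sum_{m,a\ge0}\ \sum_{i_1,\dots,i_a\ge1}(-1)^a\dc{R'_{i_1}\times_{T_m}\dots\times_{T_m}R'_{i_a}}_{2(m+i)}\,q^{m+i},
\]
where $i=i_1+\dots+i_a$. The fibre product has dimension at most $3m/2+i$. So the second factor lies in $\G$.
\end{proof}

\begin{lemma}\label{lem:ideals}
We have $v\big(\dc{M_{n+4}}_{2n+8}-\dc{M_n}_{2n}\big)\ge n/2-O(1)$.
\end{lemma}

\begin{proof}
Let $\mathcal B_n$ be the stack of locally free left $\mathcal A$-modules $I$ of rank one and degree $\deg\mathcal A-2n$, together with an isomorphism $I|_{C_0}\cong\mathcal A|_{C_0}$. Any lift $I\to\mathcal A$ of this isomorphism is injective, with cokernel supported in $U$. So the fibres of $M_n\to\mathcal B_n$ are the spaces of lifts. Over the locus where
\begin{equation}\label{eq:H1}
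H^1\big(C,\mathcal Hom_{\mathcal A}(I,\mathcal A)(-C_0)\big)=0,
\end{equation}
the map is an affine bundle of rank $2n-d_0$, for a constant $d_0$.

Define the \emph{gap} of $I$ as the difference between the largest and smallest degrees in its splitting on $\PP^1_{\overline k}$. Over $\overline k$ we have $\mathcal End(V_0)\otimes_{\mathcal A}I=V_0\otimes V$, where $V=\OO(a_1)\oplus\OO(a_2)$ and $a_1+a_2=-n+O(1)$. The gap is $|a_1-a_2|+O(1)$. The degrees in the splitting of $\mathcal Hom_{\mathcal A}(I,\mathcal A)$ are $-a_i+O(1)$. So for large $n$, condition \eqref{eq:H1} holds on the open substacks of $\mathcal B_n$ and $\mathcal B_{n+4}$ where the gap is at most $n/2$. These two substacks are of finite type, and tensoring with $\omega_C$ identifies them.

The locus in $M_n$ with a given $V$ has dimension at most
\[
\dim\Hom(V,V_0^\vee)-\dim\mathrm{Aut}(V)=2n-|a_1-a_2|+O(1).
\]
So the ideals of gap greater than $n/2$ have codimension at least $n/2-O(1)$, both in $M_n$ and in $M_{n+4}$. The lemma follows.
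\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(2)]
By parts (1) and (3), only the lower bound for conic bundles remains. Write $h_n=[\Hilb^n_X]$ and $e=\ind(X)$. By Lemmas \ref{lem:euler} and \ref{lem:ideals}, $v(h_{n+4}-h_n)\ge n/2-O(1)$. Hence $v(h_{n+4j}-h_n)\ge n/2-O(1)$, uniformly in $j\ge0$. Now write
\[
h_n-h_{n-e}=(h_n-h_{n+4j})+(h_{n+4j}-h_{n-e+4j})+(h_{n-e+4j}-h_{n-e}).
\]
By Theorem \ref{thm:periodic}, the middle term is divisible by $\LL^n$ for large $j$. So $v_n\ge n/2-O(1)$.
\end{proof}

\section{The motivic zeta function}\label{sec:zeta}

\begin{proof}[Proof of Corollary \ref{cor:zeta}]
Part (1) follows from Lemma \ref{lem:bir}. Part (2) restates Theorem \ref{thm:periodic} for symmetric powers.

For part (3), let $\mathbb D$ be Bittner's involution of $\K[\LL^{-1}]$ \cite{Bi}. It sends $\LL$ to $\LL^{-1}$, and $[V]$ to $\LL^{-\dim V}[V]$ for $V$ smooth, projective and connected. So it maps $\LL^N\K$ to classes of dimension at most $-N$.

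We have $(\mathbb DH_X)(q)=H_X(\LL^{-2}q)$. By \eqref{eq:gottsche}, this reads
\[
\prod_{m\ge1}(\mathbb D\zeta_X)(\LL^{1-m}q^m)=\prod_{m\ge1}\zeta_X(\LL^{-2}\cdot\LL^{1-m}q^m).
\]
Induction on $n$ gives $\mathbb D[\Sym^n_X]=\LL^{-2n}[\Sym^n_X]$. Applying $\mathbb D$ to the congruences of part (1) shows that these classes form a Cauchy sequence along each residue class modulo $\ind(X)$.
\end{proof}

\end{document}
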